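\documentclass[a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jX}{\langle X\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Solitary waves in stratified shear flows]{A Pohozaev-type identity and nonexistence of three-dimensional solitary waves in stratified shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fully localized solitary waves without stagnation points are shown not to exist in a three-dimensional ideal fluid without surface tension, for any shear profile and any stable stratification, continuous or layered. The result covers rotational surface waves and internal waves of arbitrary amplitude, in finite or infinite depth, decaying at any power rate that makes the energy finite. It contains a Liouville theorem for the three-dimensional steady Euler equations. The proof rests on a Pohozaev-type identity which equates the transverse kinetic energy of a wave, suitably weighted, with the kinetic energy of the fluid trapped in it.
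\end{abstract}

\maketitle

\section{Introduction}
We study the steady Euler equations for a heavy incompressible fluid of variable density,
\begin{equation}\label{euler}
\rho\,(v\cdot\nabla)v+\nabla p=-g\rho\, e_3,\qquad \dive v=0,\qquad v\cdot\nabla\rho=0,
\end{equation}
in a horizontally unbounded region of $\R^3$. The fluid may consist of several immiscible layers and may be bounded above by a rigid lid or by a free surface. There is no surface tension. In the frame moving with it, a \emph{fully localized solitary wave} is a solution of \eqref{euler} that tends in all directions to a parallel current $v=U(z)e_1$, $\rho=\bar\rho(z)$, without coinciding with it. We ask whether such waves exist.

Two-dimensional solitary waves are abundant, both on rotational currents \cite{GW08,Hur08,Wh13} and in stratified fluids \cite{AT,CWW,Tu}; see the survey \cite{survey}. Fully localized waves have been constructed in the presence of surface tension, for irrotational flows \cite{BGW,GS} and for Beltrami flows \cite{GW25}. For gravity waves one expects the opposite answer, because the corresponding long wave model, the KP-II equation, has no localized travelling waves. This was proved by de Bouard and Saut \cite{dBS} with anisotropic Pohozaev identities.

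For the full equations, the question has been studied for a homogeneous fluid in irrotational motion. Craig \cite{Cr} excluded waves of one sign, and integral identities were found by Hur \cite{Hur15} and Wheeler \cite{Wh18}. Very recently Lokharu and Nilsson \cite{LN} proved nonexistence in finite and infinite depth, by combining an anisotropic identity with the kinetic energy identity. The velocity potential on which this theory is built is lost as soon as the current is sheared or the density varies continuously. The nonexistence theorems that we know for rotational waves \cite{CFWW,Wa} require the vorticity vector to be constant in each layer. This is a severe constraint in three dimensions, where a wave bends and stretches the vortex lines. To our knowledge the question has remained open for general shear currents and for internal waves.

The aim of this paper is to answer it for flows without stagnation points, a hypothesis weaker than the condition $v_1>0$ satisfied by the two-dimensional waves quoted above. Theorem \ref{main} states that there are no such fully localized waves. No smallness, symmetry or sign condition is imposed, and the interfaces may overhang. For a homogeneous fluid between rigid walls, or in the whole space, we obtain a three-dimensional counterpart, for localized disturbances, of the Liouville theorems of Hamel and Nadirashvili \cite{HN17,HN19}. For homogeneous layers with nondegenerate shear we also allow stagnation points, and show that every wave must then carry along a positive volume of fluid (Theorem \ref{core}).

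Our setting has some resemblance to that of Felli and Siclari \cite{FS}. They consider elliptic problems whose singular weight depends only on the vertical variable. Horizontal difference quotients do not feel such a weight, and the regularity that they provide suffices for a Pohozaev-type identity. A stratified current is a medium of the same kind. The system \eqref{euler} is not elliptic, so the theorems of \cite{FS} do not apply. We take difference quotients between streamlines that enter at the same height, and we use only horizontal multipliers. The profiles $U$ and $\bar\rho$ are never differentiated in the proof of Theorem \ref{main}, and they may have jumps.

The anisotropic choice of multipliers is in the spirit of \cite{dBS,LN}. The main new point is a substitute for the kinetic energy identity: \emph{along each streamline, the circulation equals that of the undisturbed current} (Proposition \ref{circ}). The same fact bounds the time that a particle spends inside the wave, and so rules out trapped streamlines when there is no stagnation. This last step is akin to the proof in \cite{PRT}, which builds on an idea of Sullivan, that steady Euler flows contain no plugs.

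\section{Statement of the main results}
We write $X=(x,y,z)$, $X_\perp=(y,z)$, $v_\perp=(v_2,v_3)$ and $\jX=1+|X|$, and we fix $g\ge0$.

We first describe the current. Let $m\geq1$, $-\infty\le h_0<h_1<\dots<h_m\le+\infty$ and $I_j:=(h_{j-1},h_j)$. For $j=1,\dots,m$, let $U_j$ and $\bar\rho_j$ be continuous functions on $\R$, constant on each component of $\R\setminus I_j$, and let $\bar\rho:=\bar\rho_j$ on $I_j$. We assume that
\begin{equation}\label{current}
U_j,\ \bar\rho_j\text{ are bounded above and below by positive constants,}\quad \bar\rho\text{ is nonincreasing.}
\end{equation}
Two configurations are considered.
\begin{itemize}
\item In the \emph{rigid case}, $D:=\R^2\times(h_0,h_m)$ and $\bar p$ is a primitive of $-g\bar\rho$.
\item In the \emph{free case}, $h_m$ is finite, $D:=\R^2\times(h_0,+\infty)$, $\bar\rho:=0$ above $h_m$, and $\bar p(z):=g\int_z^\infty\bar\rho$.
\end{itemize}
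We put $n:=1$ if both $h_0$ and $h_m$ are finite and $n:=2$ otherwise, and we fix
\begin{equation}\label{alpha}
\alpha>\frac{n+1}{2}.
\end{equation}
This is exactly the condition for $\jX^{-\alpha}$ to be square integrable over the fluid.

The fluid occupies $\Omega=\Omega_1\cup\dots\cup\Omega_m$, where the \emph{layers} $\Omega_j\subset D$ are disjoint connected open sets of class $C^1$. In the rigid case $\overline\Omega=\overline D$. In the free case $D\setminus\overline\Omega$ is the air, where we set $v=0$ and $\rho=p=0$. We make the following assumptions.
\begin{enumerate}[(H1)]
\item Outside some ball, $\Omega_j$ coincides with $\{\eta_{j-1}(x,y)<z<\eta_j(x,y)\}$, where $\eta_0<\dots<\eta_m$ are continuous. Here $\eta_0\equiv h_0$, in the rigid case $\eta_m\equiv h_m$, and the other functions satisfy $|\eta_j-h_j|\le C(1+|x|+|y|)^{-\alpha}$.
\item The restrictions of $v,\rho,p$ to $\Omega_j$ extend to $C^1$ functions on $\R^3$. They solve \eqref{euler} in $\Omega_j$, with $\rho>0$ on $\overline{\Omega_j}$ and $v$ tangent to $\partial\Omega_j$. The pressure $p$ is continuous on $\overline D$.
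\item In $\Omega_j$ the gradient $\nabla v_1$ is bounded and
\[
|v-U_j(z)e_1|+|\nabla v_\perp|+|\rho-\bar\rho_j(z)|+|p-\bar p(z)|\le C\jX^{-\alpha}.
\]
\end{enumerate}
The solution is \emph{trivial} if $\Omega_j=\R^2\times I_j$ and $(v,\rho,p)=(U_je_1,\bar\rho_j,\bar p)$ in $\Omega_j$ for every $j$. A \emph{stagnation point} is a point of some $\overline{\Omega_j}$ at which the velocity of that layer vanishes.

\begin{theorem}\label{main}
Assume \eqref{current}, \eqref{alpha} and {\rm(H1)--(H3)}. If there is no stagnation point, then the solution is trivial.
\end{theorem}

With one homogeneous layer and a free surface, this concerns gravity water waves with vorticity. With several layers, or with nonconstant $\bar\rho_j$, it concerns internal waves. The rigid case with $m=1$, $g=0$ and $\rho\equiv1$ reads as follows.

\begin{corollary}\label{liouville}
Let $I\subseteq\R$ be an open interval and $D=\R^2\times I$. Let $v,p\in C^1(\overline D)$ solve $(v\cdot\nabla)v+\nabla p=0$ and $\dive v=0$, with $v_3=0$ on $\partial D$ and $\nabla v$ bounded. Suppose that
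\[
|v-U(z)e_1|+|\nabla v_\perp|+|p|\le C\jX^{-\alpha}
\]
for a bounded $U\in C(\overline I)$ with $\inf U>0$, where $\alpha>1$ if $I$ is bounded and $\alpha>3/2$ otherwise. If $v$ has no zero in $\overline D$, then $v\equiv U(z)e_1$.
\end{corollary}

Theorem \ref{main} will be deduced from an identity that tolerates stagnation. A \emph{streamline} is a maximal integral curve of $v$ in one of the open layers. The \emph{trapped set} $T\subset\Omega$ is the union of the bounded streamlines. We call a height $b\in I_j$ \emph{blocked} if some streamline in $\Omega_j$ satisfies $x\to-\infty$ and $z\to b$ in the past, and accumulates at a stagnation point in the future.

\begin{proposition}\label{poho}
Assume \eqref{current}, \eqref{alpha} and {\rm(H1)--(H3)}. If the blocked heights form a null set, then
\begin{equation}\label{identity}
\int_\Omega\rho\,(2v_2^2+v_3^2)\,dX=\int_T\rho\,|v|^2\,dX .
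\end{equation}
\end{proposition}

For sheared homogeneous layers the hypothesis on blocked heights is automatic.

\begin{theorem}\label{core}
Assume \eqref{current}, \eqref{alpha} and {\rm(H1)--(H3)}, and let $v\in C^2(\Omega)$. Suppose that, for each $j$, $\bar\rho_j$ is constant and $U_j$ has a nonzero derivative a.e.\ in $I_j$. Then \eqref{identity} holds, and either the solution is trivial or $T$ has positive volume.
\end{theorem}

\begin{remark}
The hypothesis on stagnation points cannot be dropped. The $C^1$ vortex rings of Fraenkel and Berger \cite{FB} satisfy all the other assumptions of Corollary \ref{liouville}, with $I=\R$ and $\alpha=3$. Hill's spherical vortex, although only Lipschitz, illustrates \eqref{identity}: for unit radius, speed and density, both sides equal $6\pi/7$.

Localization is needed in both horizontal directions. Two-dimensional solitary waves decay in $x$ but not in $y$. The columnar vortices $v=(1,-zf(|X_\perp|),yf(|X_\perp|))$, with $f\in C_c^\infty(0,\infty)$, have no stagnation point and are localized in $X_\perp$ but not in $x$.
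\end{remark}

\begin{remark}
Since $v$ may be replaced by $-v$ in any layer, the results also hold if some of the $U_j$ are negative. We do not treat currents that vanish at some height or whose direction turns with $z$. For a single homogeneous irrotational layer, nonexistence is due to \cite{LN}, under the hypotheses of that paper, and we claim nothing new in that case.
\end{remark}

\section{Preliminaries: streamlines and first integrals}
From now on \eqref{current}, \eqref{alpha} and (H1)--(H3) are in force, and constants may depend on the solution. We use Yih's substitution \cite{Yih} and the Bernoulli function:
\begin{align*}
w&:=\sqrt\rho\,v,& B&:=\tfrac12|w|^2+p+g\rho z,\\
\bar w_j&:=\sqrt{\bar\rho_j}\,U_j,& \bar B_j&:=\tfrac12\bar w_j^2+\bar p+g\bar\rho_jz.
\end{align*}
In $\Omega_j$ we have $|w-\bar w_j(z)e_1|\le C\jX^{-\alpha}$ and
\begin{equation}\label{eulerw}
(w\cdot\nabla)w+\nabla p=-g\rho\,e_3,\qquad \dive w=0,\qquad w\cdot\nabla\rho=0.
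\end{equation}
The first equation can be written as
\begin{equation}\label{lamb}
(\curl w)\times w=(Dw-Dw^{\mathsf T})w=-\nabla B+gz\nabla\rho .
\end{equation}
In particular $\rho$ and $B$ are constant along streamlines.

The field $w$ is bounded, $C^1$ and tangent to $\partial\Omega_j$. It therefore generates a complete, volume preserving $C^1$ flow $\Phi_t$ on $\Omega_j$. We always parametrize streamlines by this flow.

Fix $R_0\ge1$ and $c_0>0$ such that $v_1,w_1\ge c_0$ in $\Omega\cap\{|X|\ge R_0\}$. In this region streamlines are graphs over the $x$-axis, and they solve
\begin{equation}\label{slope}
\frac{dX_\perp}{dx}=F(X),\qquad\text{where } F:=\frac{v_\perp}{v_1},\quad |F|+|\nabla F|\le C_F\jX^{-\alpha}.
\end{equation}
Consequently, the times at which a given streamline lies in $\{|x|<R_0\}$ form a nonempty interval $(t_-,t_+)$. If $t_\pm$ is finite, then $x\to\pm\infty$ as $t\to\pm\infty$. We say that the streamline is \emph{entering} if $t_-$ is finite, and \emph{passing} if both $t_-$ and $t_+$ are finite.

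\begin{lemma}\label{lines}
\begin{enumerate}[\rm(i)]
\item On any arc of streamline contained in $\{|X|\ge r\}$, with $r\ge R_0$,
\begin{equation}\label{arc}
\int\jX^{-\alpha}\,dt+\osc X_\perp\le Cr^{1-\alpha}.
\end{equation}
\item There is $C_0$ such that $\osc X_\perp\le C_0$ on every streamline. If a streamline is not passing, its arc $t_-<t<t_+$ lies in $K:=\{|x|\le R_0,\ |X_\perp|\le R_0+C_0\}$. In particular $T\subset K$.
\item Almost every point of $\Omega\setminus T$ lies on a passing streamline.
\end{enumerate}
\end{lemma}

\begin{proof}
On the arc in (i) we have $dt\le dx/c_0$ and $|X|\ge\max\{|x|,r\}$. This bounds the integral, since $\alpha>1$. The bound on the oscillation follows from $|w_\perp|\le C\jX^{-\alpha}$.

A streamline that avoids the ball $\{|X|<R_0\}$ is passing, and (i) applies to the whole of it. If it meets the ball, each of its points outside the ball is joined to the ball by an arc as in (i), with $r=R_0$. This proves (ii).

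For (iii), let $Z$ be the set of points of $\Omega_j$ whose forward orbit stays in $\{|x|\le R_0\}$. Then $Z$ is relatively closed and contained in $K$. The sets $\Phi_k(Z)$, $k\in\mathbb N$, decrease to $T\cap\Omega_j$, and they all have the same finite volume. Hence $|Z\setminus T|=0$. The streamlines with $t_-$ finite and $t_+=+\infty$ are covered by the null sets $\Phi_{-k}(Z\setminus T)$. Reversing time, we treat those with $t_-=-\infty$ and $t_+$ finite in the same way.
\end{proof}

Let $\mathcal I_j$ be the union of the entering streamlines of $\Omega_j$. By \eqref{arc} and (H1), each of them has a \emph{label}
\[
(a,b):=\lim_{t\to-\infty}X_\perp\in\R\times\overline{I_j},
\]
which is a Borel function on $\mathcal I_j$. We call $b$ the \emph{height} of the streamline. Letting $t\to-\infty$ in (H3) we find
\begin{equation}\label{integrals}
\rho=\bar\rho_j(b),\qquad B=\bar B_j(b)\qquad\text{on every streamline of height }b.
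\end{equation}
For $L\ge R_0$, let $\Sigma_{j,L}:=\Omega_j\cap\{x=-L\}$.

\begin{lemma}\label{flux}
The set $\mathcal I_j$ is open. For $L\ge R_0$ and $f$ nonnegative or integrable,
\begin{equation}\label{fluxformula}
\int_{\mathcal I_j}f\,dX=\int_{\Sigma_{j,L}}w_1(P)\int_\R f(\Phi_t(P))\,dt\,dP .
\end{equation}
If $N\subset\R^2$ is a null set, then the points of $\Sigma_{j,L}$ with label in $N$ form a set of zero area.
\end{lemma}

\begin{proof}
The map $(t,P)\mapsto\Phi_t(P)$ is a $C^1$ bijection from $\R\times\Sigma_{j,L}$ onto $\mathcal I_j$. Its partial derivatives are the images of $w(P),e_2,e_3$ under $D\Phi_t(P)$, so its Jacobian is $w_1(P)>0$. This gives the openness and \eqref{fluxformula}.

For a Borel set $N$, let $\mu(N)$ be the integral of $w_1$ over the points of $\Sigma_{j,L}$ with label in $N$. This number does not depend on $L$. To see it, take $f=\kappa(x)w_1\mathbf 1_{\{(a,b)\in N\}}$ in \eqref{fluxformula}, where $\kappa\geq0$ has integral one and is supported in $(-\infty,-R_0)$. If $N$ is compact, \eqref{arc} gives
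\[
\mu(N)\le\|w\|_\infty\,\big|\{\dist(\cdot,N)\le CL^{1-\alpha}\}\big|\longrightarrow\|w\|_\infty|N|\qquad\text{as }L\to\infty .
\]
By inner regularity $\mu(N)\le\|w\|_\infty|N|$ for all Borel sets. The last assertion follows because $w_1\ge c_0$ on $\Sigma_{j,L}$.
\end{proof}

We measure the disturbance of a particle against its own upstream velocity. Let $W:=\bar w_j(b)$ on the streamlines of $\mathcal I_j$ of height $b$, and $W:=0$ in the rest of $D$. Define
\[
u:=w-We_1,\qquad A:=\tfrac12W^2-\tfrac12|w|^2-(p-\bar p).
\]
Then $u_\perp=w_\perp$ and
\begin{equation}\label{pressure}
p-\bar p=-Wu_1-\tfrac12|u|^2-A=-w\cdot u+\tfrac12|u|^2-A\qquad\text{a.e.\ in }D.
\end{equation}
Formula \eqref{ape} below identifies $A$ with the available potential energy density of \cite{HM}.

\begin{lemma}\label{decay}
Everywhere in $\mathcal I_1\cup\dots\cup\mathcal I_m$ and in the air, hence a.e.\ in $D\setminus T$,
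\begin{equation}\label{udecay}
0\le A\le C\jX^{-\alpha},\qquad |u|\le C\jX^{-\alpha}.
\end{equation}
Moreover $A$ and $u$ are bounded on $T$, and $u\in L^2(D)$.
\end{lemma}

\begin{proof}
In the air $u=0$ and $A=\bar p(z)$, so \eqref{udecay} follows from (H1). At a point $X\in\mathcal I_j$ on a streamline of height $b$, \eqref{integrals} yields
\begin{equation}\label{ape}
A=\bar p(z)-\bar p(b)+g\bar\rho_j(b)(z-b)=g\int_b^z\big(\bar\rho_j(b)-\bar\rho(s)\big)\,ds .
\end{equation}
This is nonnegative because $\bar\rho$ is nonincreasing.

Let $\hat z$ be the point of $\overline{I_j}$ closest to $z$. Then $\bar\rho_j(\hat z)=\bar\rho_j(z)$. Also $|z-\hat z|\le C\jX^{-\alpha}$ by (H1), and $|\hat z-b|\le C_0$ by Lemma \ref{lines}. Splitting the integral at $\hat z$ and using monotonicity again, we obtain
\[
A\le gC_0\,|\rho(X)-\bar\rho_j(z)|+C|z-\hat z|\le C\jX^{-\alpha}.
\]
By the definition of $A$ and (H3), it follows that $|W^2-\bar w_j(z)^2|\le C\jX^{-\alpha}$. Since $\bar w_j$ is bounded below, $|W-\bar w_j(z)|\le C\jX^{-\alpha}$, which gives the bound on $u$. The last assertions follow from $T\subset K$ and \eqref{alpha}.
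\end{proof}

\begin{lemma}\label{weak}
For every $\phi\in C^1_c(\R^3)$ and $i=1,2$,
\begin{equation}\label{momentum}
\int_D\big(u_i\,w\cdot\nabla\phi+(p-\bar p)\,\partial_i\phi\big)\,dX=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eulerw} and the tangency of $w$, we have $\int_{\Omega_j}w_i\,w\cdot\nabla\phi=\int_{\Omega_j}\phi\,\partial_i(p-\bar p)$. We sum over $j$. By (H2) the function $p-\bar p$ is locally Lipschitz in $\overline D$, and its horizontal derivatives vanish in the air. An integration by parts in the horizontal direction $e_i$ gives \eqref{momentum} with $w_i$ in place of $u_i$.

It remains to show that $\int_{\Omega_j}W\,w\cdot\nabla\phi=0$. The function $W$ is bounded and invariant under the flow, so $\int_{\Omega_j}W\,(\phi\circ\Phi_t)$ does not depend on $t$. It suffices to differentiate at $t=0$.
\end{proof}

\section{Regularity of the stream surfaces and circulation along streamlines}
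We first show that the streamlines of a given height form a Lipschitz surface.

\begin{lemma}\label{quotients}
Let $b\in I_j$. There are $\delta>0$ and $L\ge R_0$ with the following property. For all $a\in\R$ and $|\beta-b|\le\delta$, exactly one streamline of $\mathcal I_j$ has label $(a,\beta)$, and the point $P(a,\beta)$ at which it crosses $\Sigma_{j,L}$ satisfies
\begin{equation}\label{lipschitz}
|P(a,\beta)-P(\tilde a,\tilde\beta)|\le2\,|(a,\beta)-(\tilde a,\tilde\beta)| .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\delta$ with $[b-3\delta,b+3\delta]\subset I_j$. By (H1), for large $L$ the convex set $\{x\le-L,\ |z-b|\le2\delta\}$ is contained in $\Omega_j$. We also require $C_F\int_L^\infty s^{-\alpha}\,ds\le\min\{\delta,\frac12\}$.

By \eqref{slope}, the streamlines with label $q=(a,\beta)$ correspond to the continuous solutions of
\[
Y_q(x)=q+\int_{-\infty}^xF(s,Y_q(s))\,ds,\qquad |Y_q(x)-q|\le\delta,\qquad x\le-L.
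\]
The right-hand side defines a contraction with constant $\frac12$ in the uniform norm, so there is exactly one solution. Subtracting the equations for $q\neq\tilde q$, we see that the bounded difference quotient $Q=(Y_q-Y_{\tilde q})/|q-\tilde q|$ satisfies $\|Q\|_\infty\le1+\frac12\|Q\|_\infty$. This proves \eqref{lipschitz}.
\end{proof}

For a passing streamline we define the \emph{excess circulation}
\[
S:=\int_\R w\cdot u\,dt=\lim_{\ell\to\infty}\Big(\int_{\{|x|<\ell\}}|w|^2\,dt-2\ell\,W\Big).
\]
The first integral converges absolutely by \eqref{arc} and \eqref{udecay}. The two expressions agree because $w\cdot u=|w|^2-Ww_1$. For every $X\in\Omega$ we also set
\[
E(X):=\int_\R\big(\mathbf 1_{\{|x|<R_0\}}|w|^2\big)(\Phi_t(X))\,dt=\int_{t_-}^{t_+}|w|^2\,dt\in[0,+\infty].
\]

\begin{lemma}\label{action}
\begin{enumerate}[\rm(i)]
\item $E$ is lower semicontinuous in $\Omega$.
\item There is $C_1$ such that $E\le C_1$ on every passing streamline with $S=0$.
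\item If $E<\infty$ on a streamline with $t_+=+\infty$, then it accumulates at a stagnation point in the future. If $E<\infty$ and $t_-=-\infty$, the same holds in the past.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Fatou's lemma. If $S=0$, then
\[
E=2R_0W-\int_{\R\setminus(t_-,t_+)}w\cdot u\,dt,
\]
and (ii) follows from \eqref{arc} and \eqref{udecay}. In (iii), $w\to0$ along a divergent sequence of times, while the corresponding points stay in the compact set $K\cap\overline{\Omega_j}$.
\end{proof}

\begin{proposition}\label{circ}
If $b\in I_j$ is not blocked, then every streamline of height $b$ in $\mathcal I_j$ is passing and has $S=0$.
\end{proposition}

\begin{proof}
With the notation of Lemma \ref{quotients}, let $P(a):=P(a,b)$ and $\gamma(t,a):=\Phi_t(P(a))$. Let $J$ be the set of those $a$ for which $\gamma(\cdot,a)$ is passing. It is open, because $a\in J$ exactly when $\gamma(\cdot,a)$ reaches $\{x>R_0\}$.

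\smallskip
\emph{Step 1: $S$ is locally constant on $J$.} If $P$ is differentiable at $a$, then $\gamma_a:=\partial_a\gamma=D\Phi_t(P(a))P'(a)$ exists for all $t$ and solves $\partial_t\gamma_a=Dw\,\gamma_a$. By \eqref{integrals}, $B\circ\gamma$ and $\rho\circ\gamma$ are constant, so $\nabla B\cdot\gamma_a=\nabla\rho\cdot\gamma_a=0$. Hence \eqref{lamb} gives the following form of Kelvin's theorem, in which $w$ is evaluated at $\gamma$:
\begin{equation}\label{kelvin}
\partial_t(w\cdot\gamma_a)=\big((Dw-Dw^{\mathsf T})w\big)\cdot\gamma_a+2\,w\cdot(Dw\,\gamma_a)=\partial_a|w|^2 .
\end{equation}

Let $[a_1,a_2]\subset J$ and $\ell\ge L$. The streamline $\gamma(\cdot,a)$ crosses the plane $\{x=\pm\ell\}$ transversally, at a time $\tau^\pm_\ell(a)$ and at a point $(\pm\ell,Y^\pm_\ell(a))$. Put
\[
\Gamma_\ell(a):=\int_{\tau^-_\ell(a)}^{\tau^+_\ell(a)}|w(\gamma(t,a))|^2\,dt .
\]
All these quantities are $C^1$ functions of $P(a)$, hence Lipschitz functions of $a\in[a_1,a_2]$. By \eqref{kelvin}, for a.e.\ $a$,
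\begin{equation}\label{ends}
\frac{d\Gamma_\ell}{da}=\sum_\pm\pm\,w\cdot\Big(\gamma_a+w\,\frac{d\tau_\ell^\pm}{da}\Big)\Big|_{t=\tau^\pm_\ell}
=\sum_\pm\pm\,w_\perp(\pm\ell,Y_\ell^\pm)\cdot\frac{dY_\ell^\pm}{da}.
\end{equation}
Gronwall's inequality for the linearization of \eqref{slope} gives
\[
\Big|\frac{dY^\pm_\ell}{da}\Big|\le\exp\Big(C_F\int_L^\infty s^{-\alpha}\,ds\Big)\Big|\frac{dY^\pm_L}{da}\Big|,
\]
so these derivatives are bounded on $[a_1,a_2]$ uniformly in $\ell$. Since $|w_\perp|\le C\ell^{-\alpha}$ on $\{|x|=\ell\}$, \eqref{ends} shows that $\Gamma_\ell(a_2)-\Gamma_\ell(a_1)\to0$ as $\ell\to\infty$. The two streamlines have the same value of $W$, and therefore $S(a_1)=S(a_2)$.

\smallskip
\emph{Step 2: conclusion.} If $|a|\ge R_0+C_0$, the streamline $\gamma(\cdot,a)$ lies in $\{|X|\ge|a|-C_0\}$. It is then passing, and $|S(a)|\le C(|a|-C_0)^{1-\alpha}$ by \eqref{arc} and \eqref{udecay}. Thus $J$ has a component $(-\infty,a_*)$, and by Step 1 we have $S=0$ on it.

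Suppose that $a_*<+\infty$. The streamline $\gamma(\cdot,a_*)$ is entering but not passing, so it has $t_+=+\infty$. By Lemma \ref{action}(i) and (ii), $E(P(a_*))\le C_1$. By Lemma \ref{action}(iii) the height $b$ is blocked, a contradiction. Hence $a_*=+\infty$.
\end{proof}

\section{Proof of the Pohozaev-type identity \eqref{identity}}

\begin{proof}[\bf Proof of Proposition \ref{poho}]
Fix a smooth function $\theta(X_\perp)$ with $0\le\theta\le1$, equal to $1$ for $|X_\perp|\le1$ and to $0$ for $|X_\perp|\ge2$. Let $\chi(x)$ be a cut-off function of the same kind on $\R$. We set
\[
\theta_R:=\theta(X_\perp/R),\qquad \chi_\ell:=\chi(x/\ell),\qquad \sigma_R:=\partial_y(y\,\theta_R).
\]
Then $\sigma_R=1$ for $|X_\perp|\le R$, $\sigma_R=0$ for $|X_\perp|\ge2R$, and $|\sigma_R|+R|\nabla\sigma_R|\le C$.

\smallskip
\emph{Step 1: the longitudinal identity.} We claim that $A\in L^1(D)$ and
\begin{equation}\label{long}
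\int_DA\,dX=\int_D\big(u_1^2-\tfrac12|u|^2\big)\,dX .
\end{equation}
Integrating over the cross-section of $D$ and using \eqref{pressure}, define for a.e.\ $x$
\[
M_R(x):=\int\theta_R\,(u_1w_1+p-\bar p)\,dX_\perp=\int\theta_R\big(u_1^2-\tfrac12|u|^2-A\big)\,dX_\perp .
\]
Testing \eqref{momentum}, for $i=1$, with functions $\psi(x)\theta_R$, we find
\[
M_R'(x)=\int u_1\,u_\perp\cdot\nabla\theta_R\,dX_\perp
\]
in the sense of distributions. Hence $\|M_R'\|_{L^1(\R)}\le CR^{-1}\|u\|^2_{L^2}$. By \eqref{udecay}, $M_R(x)\to0$ as $x\to-\infty$ for fixed $R$. Therefore $|M_R|\le C/R$ almost everywhere.

Let $R=2^k\to\infty$, so that $\theta_R$ increases to $1$. By Lemma \ref{decay}, the negative part of $A$ is bounded and vanishes a.e.\ outside $K$. Monotone convergence then gives
\[
\int A\,dX_\perp=\int\big(u_1^2-\tfrac12|u|^2\big)\,dX_\perp\qquad\text{for a.e.\ }x .
\]
The claim follows by integration in $x$ and Tonelli's theorem.

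\smallskip
\emph{Step 2: the circulation term.} We claim that, for all large $R$ and all $\ell\geq R_0$,
\begin{equation}\label{linear}
\Big|\int_D\chi_\ell\,\sigma_R\,w\cdot u\,dX-\int_T|w|^2\,dX\Big|\le CR^n\ell^{1-\alpha}+CR^{n+1-2\alpha}.
\end{equation}
On $T$ we have $\chi_\ell\sigma_R=1$ and $u=w$. By Lemma \ref{lines}(iii) and \eqref{fluxformula}, the difference in \eqref{linear} equals
\[
\sum_{j=1}^m\int_{\Sigma_{j,R_0}}w_1(P)\,G(P)\,dP,\qquad G(P):=\int_\R(\chi_\ell\,\sigma_R\,w\cdot u)(\Phi_t(P))\,dt .
\]
By Lemma \ref{flux} and our hypothesis, for a.e.\ $P\in\Sigma_{j,R_0}$ the height of the streamline through $P$ belongs to $I_j$ and is not blocked. Proposition \ref{circ} then gives $\int_\R w\cdot u\,dt=0$, so that
\[
G(P)=\int_\R(\chi_\ell-1)\,\sigma_R\,w\cdot u\,dt+\int_\R\big(\sigma_R-\sigma_R(P_\perp)\big)\,w\cdot u\,dt .
\]
The first integral is $O(\ell^{1-\alpha})$ by \eqref{arc} and \eqref{udecay}. The second one vanishes if $|P_\perp|\le R-C_0$. Otherwise, for $R$ large, the whole streamline lies in $\{|X|\ge R/2\}$. In that case \eqref{arc} and \eqref{udecay} give
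\[
|\sigma_R-\sigma_R(P_\perp)|\le CR^{-\alpha}\ \text{ along it},\qquad \int_\R|w\cdot u|\,dt\le CR^{1-\alpha}.
\]
Thus $|G|\le C\ell^{1-\alpha}+CR^{1-2\alpha}$ almost everywhere. Finally, $G(P)=0$ for $|P_\perp|\ge3R$, and the remaining part of $\Sigma_{j,R_0}$ has area at most $CR^n$. This proves \eqref{linear}.

\smallskip
\emph{Step 3: the transverse identity.} We take $i=2$ and $\phi=y\,\theta_R\chi_\ell$ in \eqref{momentum}, and insert the second expression in \eqref{pressure}. The result is
\begin{multline*}
\int_D\chi_\ell\,\sigma_R\big(u_2^2+\tfrac12|u|^2-A\big)\,dX
=\int_D\chi_\ell\,\sigma_R\,w\cdot u\,dX\\
-\int_D\chi_\ell\,u_2u_3\,y\,\partial_z\theta_R\,dX-\int_D\chi_\ell'\,u_2w_1\,y\,\theta_R\,dX .
\end{multline*}
The last integral is $O(R^3\ell^{-\alpha})$, and the one before it is bounded by $C\int_{\{|X_\perp|\ge R\}}|u|^2$. We let first $\ell\to\infty$ and then $R\to\infty$. On the left we use dominated convergence, since $|u|^2$ and $A$ are integrable. On the right we use \eqref{linear} and \eqref{alpha}. We obtain
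\begin{equation}\label{trans}
\int_D\big(u_2^2+\tfrac12|u|^2-A\big)\,dX=\int_T|w|^2\,dX .
\end{equation}
Eliminating $A$ between \eqref{long} and \eqref{trans} gives $\int_D(2u_2^2+u_3^2)=\int_T|w|^2$. This is \eqref{identity}, because $u_\perp=\sqrt\rho\,v_\perp$ and $|w|^2=\rho|v|^2$.
\end{proof}

\section{Nonexistence: proofs of Theorems \ref{main} and \ref{core}}

\begin{lemma}\label{trivial}
If \eqref{identity} holds and $|T|=0$, then the solution is trivial.
\end{lemma}

\begin{proof}
By \eqref{identity}, $v_\perp\equiv0$, and then \eqref{euler} gives $\partial_xv_1=\partial_xp=0$. By Lemma \ref{lines}(iii), a.e.\ point of $\Omega_j$ lies on a passing streamline. This is now a whole line parallel to the $x$-axis, on which $v$, $\rho$ and $p$ are constant. Letting $x\to-\infty$, we find that $z\in\overline{I_j}$ and $(v,\rho,p)=(U_je_1,\bar\rho_j,\bar p)$ at a.e.\ point of $\Omega_j$. By continuity this holds at every point.

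Thus the open set $\Omega_j$ is contained in $\R^2\times I_j$. Being invariant under the flow, it is invariant under translations in $x$. By (H1), $\Omega_j=\R^2\times I_j$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
No height is blocked, so \eqref{identity} holds by Proposition \ref{poho}. In view of Lemma \ref{trivial}, it is enough to show that $T$ is empty.

The set $\mathcal I_j$ is open and nonempty. By Lemma \ref{flux}, a.e.\ point of it lies on a streamline with height in $I_j$. At such points $E\le C_1$, by Proposition \ref{circ} and Lemma \ref{action}(ii). By lower semicontinuity, $E\le C_1$ on $\overline{\mathcal I_j}\cap\Omega_j$. Since there is no stagnation point, Lemma \ref{action}(iii) shows that every point of $\overline{\mathcal I_j}\cap\Omega_j$ lies on a passing streamline. In particular $\mathcal I_j$ is closed in $\Omega_j$. As $\Omega_j$ is connected, $\mathcal I_j=\Omega_j$, and so $T=\emptyset$.
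\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{core}]
By Proposition \ref{poho} and Lemma \ref{trivial}, it suffices to show that a height $b\in I_j$ with $U_j'(b)\neq0$ is not blocked.

By \eqref{integrals}, $\rho$ is constant on the open invariant set $\mathcal I_j$. There $\omega:=\curl w$ is $C^1$ and bounded, and \eqref{lamb} becomes $w\times\omega=\nabla B$. Taking the curl gives $(w\cdot\nabla)\omega=(\omega\cdot\nabla)w$. Hence
\begin{equation}\label{helmholtz}
D\Phi_t\,\omega=\omega\circ\Phi_t,\qquad D\Phi_t\,w=w\circ\Phi_t\qquad\text{in }\mathcal I_j .
\end{equation}

Let $P(a,\beta)$ be given by Lemma \ref{quotients}, and put $P(a):=P(a,b)$ and $\gamma(t,a):=\Phi_t(P(a))$. We have $B(P(a,\beta))=\bar B_j(\beta)$ and $\bar B_j'(b)=\bar\rho_jU_j(b)U_j'(b)\ne0$. Together with \eqref{lipschitz}, this forces $\nabla B(P(a))\neq0$ for every $a$. Therefore $w$ and $\omega$ form at $P(a)$ a basis of the plane orthogonal to $\nabla B$, and this basis depends continuously on $a$.

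Since $B(P(a))$ is constant, for a.e.\ $a$ we can write $P'(a)=\lambda_1(a)\,w+\lambda_2(a)\,\omega$, with $\lambda_1,\lambda_2$ locally bounded. By \eqref{helmholtz},
\[
|\partial_a\gamma(t,a)|\le C\big(|\lambda_1(a)|+|\lambda_2(a)|\big)\qquad\text{for all }t\in\R .
\]
It follows that $\sup_t|\gamma(t,a)-\gamma(t,\tilde a)|<\infty$ for all $a,\tilde a$. For $|\tilde a|$ large the streamline $\gamma(\cdot,\tilde a)$ is passing. Hence $x\to+\infty$ along every streamline of height $b$, and $b$ is not blocked.
\end{proof}

\end{document}
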